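\documentclass{amsart}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\CZ}{\mathcal C^Z}
\newcommand{\cyclic}[2]{\mathbf{C}(#1,#2)}
\DeclareMathOperator{\conv}{conv}

\title[Lifting, separation and the Baues problem]
{Lifting, separation and the Baues problem for hypersimplicial subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hypersimplicial subdivisions of a point configuration $A$ are the subdivisions induced by projecting the $k$-th hypersimplex onto the $k$-fold sums of $A$. Olarte and Santos solved the Baues problem for them when $A$ is a convex polygon. We extend their theorem to planar point sets and settle two problems left open in their paper. We prove that:
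\begin{itemize}
\item For every planar $A$ in general position and every $k$, the subdivisions whose cells can be cut out of $A$ by convex curves lift to zonotopal tilings. They form a contractible poset, also when some cells are prescribed.
\item Every triangulation of every planar configuration is lifting.
\item For every even $d$, all hypersimplicial subdivisions of cyclic $d$-polytopes are separated.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A\subset\R^d$ be a configuration of $n$ points and let $A^{(k)}$ consist of the sums of its $k$-subsets. Then $\conv(A^{(k)})$ is a projection of the hypersimplex $\Delta_n^{(k)}$, and the subdivisions made of images of faces are called \emph{hypersimplicial} \cite{OS}. Each cell is given by two nested sets $X\subseteq Y\subseteq A$, and its points are the $k$-sets lying between them. Slicing a zonotopal tiling of the zonotope $Z(A)$ at height $k$ gives such a subdivision. Those that arise in this way are called \emph{lifting}.

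The case of a convex polygon is well understood. There the subdivisions are dual to Postnikov's Grassmannian graphs \cite{Pos}. All of them are lifting, by work of Galashin \cite{Gal} and of Balitskiy and Wellman \cite{BW}, and Olarte and Santos \cite{OS} proved that the proper ones form a homotopy sphere. For other planar point sets much less is known. Lifting already fails for five points \cite[Example 5.1]{OS}, and connectivity by flips has been proved at level two \cite{EGGHS}.

Our first result identifies a class of subdivisions of an arbitrary planar point set for which the theory of the polygon survives. Call the cell given by $X\subseteq Y$ \emph{convex} if $\conv(Y)$ contains no further point of $A$ and every point of $Y\setminus X$ is a vertex of $\conv(Y)$. This says that some convex curve passes through $Y\setminus X$ and encloses exactly $X$. A subdivision is \emph{convex} if all its cells are. For a polygon this is no restriction. For $k=1$ it means that every point is used as a vertex. The order-$k$ Delaunay mosaics, where the curves are circles, are always convex.

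\begin{theorem}
\label{thm:planar}
Let $A\subset\R^2$ be in general position and let $1\le k\le n-1$.
\begin{enumerate}
\item Every convex hypersimplicial subdivision of $A^{(k)}$ is lifting.
\item The poset of convex hypersimplicial subdivisions of $A^{(k)}$ is contractible. For any set of cells of one of them, the subposet of those containing these cells is contractible too.
\end{enumerate}
\end{theorem}

In particular, the fine convex subdivisions are connected by flips at every level. For a polygon the poset in (2) includes the trivial subdivision, and the sphere of \cite{OS} is recovered in \Cref{rem:sphere}. For $k=1$ contractibility is due to Lubiw, Mas\'arov\'a and Wagner \cite{LMW}; see also Edelman and Reiner \cite{ER}. For polygons with prescribed cells, the closest earlier results are the connectivity theorem of Oh and Speyer \cite{OhSp} and the simple connectivity theorem of \cite{BW}.

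Non-lifting triangulations exist in dimension three and higher \cite{San}. In the plane none was known \cite[Section 2.5]{OS}, and in fact there is none.

\begin{theorem}
\label{thm:triangulations}
Every triangulation of a point configuration in $\R^2$ is lifting.
\end{theorem}

Collinearities, repeated points and unused points are allowed here. In general position, \Cref{thm:triangulations} can also be deduced by combining the work of Chevallier, Fruchard, Schmitt and Spehner on convex pseudo-circles \cite{CFSS} with that of Galashin and Postnikov \cite{GP}.

In higher dimension the main case is the cyclic polytope $\cyclic nd$. The basic obstruction to lifting is a pair of cells that are not \emph{separated}, meaning that no zonotopal tiling contains both. Such pairs occur in subdivisions of $\cyclic nd^{(k)}$ for all odd $d$, $n\ge d+3$ and $2\le k\le n-2$ \cite[Corollary 5.4]{OS}. Olarte and Santos ask whether they occur for even $d\ge4$ \cite[Question 5.5]{OS}. They do not.

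\begin{theorem}
\label{thm:even}
Let $d$ be even. For all $n$ and $k$, any two cells of a hypersimplicial subdivision of $\cyclic nd^{(k)}$ are separated.
\end{theorem}

Postnikov \cite[Problem 10.3]{Pos} also poses the Baues problem for $\cyclic nd^{(k)}$ in every dimension. We do not settle that problem.

\Cref{sec:prelim} fixes notation. In \Cref{sec:extension} we study the diagonals of a polygon that are compatible with a separated family, and use them to extend families of convex tiles to tilings. \Cref{sec:lifting} proves the lifting statements and \Cref{sec:baues} proves contractibility. \Cref{sec:even} proves \Cref{thm:even} and does not depend on the three sections before it.

\section{Preliminaries and notation}
\label{sec:prelim}

\subsection{Tiles and subdivisions}
We identify the points of $A$ with their labels in $[n]$, and write $V+a$, $V-ab$ and so on for adding and removing elements. Put $v_a=(a,1)\in\R^{d+1}$ and $Z(A)=\sum_a[0,v_a]$. The last coordinate is the \emph{level}.

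A \emph{tile} is an interval $[X,Y]$ of subsets of $A$. Its members are its \emph{points}, $X$ is its \emph{bottom}, $Y$ is its \emph{top}, and the elements of $Y\setminus X$ are its \emph{generators}. We picture it as the zonotope $\sum_{a\in X}v_a+\sum_{a\in Y\setminus X}[0,v_a]$, and we regard a set $V$ as the tile $[V,V]$. A tile is \emph{fine} if its generators are affinely independent, and it \emph{covers level $k$} if $|X|<k<|Y|$.

A \emph{tiling} is a zonotopal tiling of $Z(A)$. A cell of a hypersimplicial subdivision is identified with the smallest tile of which it is the slice. Fine hypersimplicial subdivisions are \emph{hypertriangulations}. Tilings and subdivisions are ordered by refinement, and the trivial ones are included unless we say otherwise.

In general position all tiles of dimension at most $d$ are fine. Hence a maximal tile of a tiling can be replaced by any tiling of it, and conversely the tiles that subdivide a larger tile can be merged. The refinements of a tiling form the product of the posets of tilings of its maximal tiles.

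\subsection{Separation}
Following \cite[Definition 4.2]{OS}, tiles $\tau_i=[X_i,Y_i]$ with generators $B_i$, for $i=1,2$, are \emph{separated} if no circuit $(C^+,C^-)$ of $A$ satisfies
\[
C^+\subseteq Y_1\setminus X_2,\qquad C^-\subseteq Y_2\setminus X_1,\qquad C^+\cup C^-\not\subseteq B_1\cap B_2 .
\]
Such a circuit is a \emph{witness}, and we then say that the tiles \emph{conflict}. A family is separated if its members are pairwise separated. A vertex of $Z(A)$ is separated from every set.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item Two tiles are separated if and only if they are faces of a common tiling.
\item A tile is a face of a tiling $S$ if and only if it is separated from all tiles of $S$.
\item If all points of $\tau_1$ are separated from $\tau_2$, then so is $\tau_1$.
\item Let $A$ be in general position and let $\tau_1,\tau_2$ be separated. Unless they are the same non-fine tile, every subtile of $\tau_1$ is separated from every subtile of $\tau_2$.
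\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorem 4.6]{OS}. For (2), a tile separated from all tiles of $S$ meets each of them in a common face. So it is a face of any tile of $S$ that meets its relative interior.

For (3), a witness for $\tau_1,\tau_2$ is a witness for the point $X_1\cup C^+$ and $\tau_2$.

For (4), a witness for the subtiles is one for $\tau_1,\tau_2$ unless it lies in $B_1\cap B_2$. In that case the tiles are not fine, so they differ. Hence some $a\notin B_1\cap B_2$ lies in $Y_1\setminus X_2$ or in $Y_2\setminus X_1$. Together with $d+1$ elements of $B_1\cap B_2$ it supports a witness, a contradiction.
\end{proof}

We use three more known results.

\begin{theorem}[{\cite{GP}, see \cite[Theorem 4.1]{OS}}]
\label{thm:GP}
A separated family of sets has at most as many members as $A$ has affinely independent subsets. Equality holds exactly for the vertex sets of fine tilings.
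\end{theorem}

\begin{theorem}[\cite{Gal}]
\label{thm:Gal}
If $B$ is a convex polygon, every separated family of subsets of $B$ consists of vertices of one fine tiling of $Z(B)$.
\end{theorem}

\begin{lemma}[{\cite[Corollary 4.11 and its proof]{OS}}]
\label{lem:fine}
In general position, a hypersimplicial subdivision with two conflicting maximal cells is refined by a hypertriangulation with two conflicting maximal cells.
\end{lemma}

\subsection{Convex tiles}
From here to the end of \Cref{sec:baues}, $A$ is planar and, except in the proof of \Cref{thm:triangulations}, in general position. A circuit is then a pair of crossing segments, or a triangle with a point inside.

\begin{definition}
A set $V\subseteq A$ is \emph{convex} if $\conv(V)\cap A=V$. A tile is convex if all its points are, and a tiling is convex if all its tiles are.
\end{definition}

A tile is convex exactly when its top $Y$ is convex and its generators are vertices of $\conv(Y)$, as in the introduction. A set is convex exactly when it is separated from all singletons. Thus a tiling is convex exactly when all singletons are among its vertices.

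\begin{lemma}
\label{lem:two}
Two convex sets $V,U$ conflict if and only if a segment with ends in $V\setminus U$ crosses one with ends in $U\setminus V$. If $[X,Y]$ is convex and the convex set $U$ is separated from $Y\setminus J$ for all $J\subseteq Y\setminus X$ with $|J|\le2$, then $U$ is separated from $[X,Y]$ and from all its points.
\end{lemma}

\begin{proof}
A witness of the other type would contradict convexity. Suppose that $Y\setminus J$ conflicts with $U$ by means of a segment $cd$ with ends in $U$. Then so does $Y\setminus(J\cap\{c,d\})$. Now apply \Cref{lem:basic}(3).
\end{proof}

\subsection{Homotopy tools}
We use the nerve theorem \cite{Bj} and the following criterion of Babson.

\begin{lemma}[{\cite{Bab}, see \cite[Lemma 6.6]{OS}}]
\label{lem:babson}
An order-preserving map $f\colon\mathcal P\to\mathcal Q$ of finite posets is a homotopy equivalence if, for all $q\in\mathcal Q$, the fibre $f^{-1}(q)$ is contractible and so is $f^{-1}(q)\cap\mathcal P_{\le p}$ whenever $f(p)\ge q$.
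\end{lemma}

\section{Extending families of convex tiles}
\label{sec:extension}

We will examine tilings from the top down. The generators of the convex tiles with a given top $Y$ are vertices of $\conv(Y)$, so the local choices are subdivisions of convex polygons. We treat those first.

Let $B$ be a convex polygon with at least four vertices and let $\W$ be a separated family of subsets of $B$. A diagonal $cd$ is \emph{$\W$-admissible} if $\{c,d\}$ is separated from every $W\in\W$. That is, no $W$ avoids $c$ and $d$ and has elements on both sides of $cd$. Let $\Delta(\W)$ be the simplicial complex of non-crossing sets of admissible diagonals. Applying \Cref{thm:Gal} to $\W$ together with a face of $\Delta(\W)$ shows that every face, including the empty one, lies in a triangulation made of admissible diagonals.

\begin{proposition}
\label{prop:polygon}
If some diagonal of $B$ is not admissible, then $\Delta(\W)$ is contractible.
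\end{proposition}

The proof runs Lawson's flip algorithm \cite{Law} with a tiling in place of a height function, and derives a shelling from it as in \cite{LMW}.

\begin{proof}
Fix a fine tiling $S_0$ of $Z(B)$ having the members of $\W$ as vertices. For a triangle $t$, let $X(t)$ be the bottom of the tile of $S_0$ with generators $t$. Say that $x$ is \emph{below} $t$ if $x\in X(t)$, and \emph{above} $t$ if $x\notin X(t)\cup t$.

Deleting generators restricts $S_0$ to any subset of $B$, and tilings with at most five generators are coherent, since they have corank at most two. So on any five points these words have their literal meaning for suitable heights. In each quadrilateral one diagonal passes below the other, and we call it \emph{low}. If $W\in\W$ meets a quadrilateral exactly in the ends of a diagonal, that diagonal is low. A diagonal of a triangulation is \emph{legal} if it is low in the union of its two triangles.

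(a) \emph{Flipping an illegal diagonal decreases $\varphi(T)=\sum_{t\in T}|X(t)|$.} The flip replaces the two upper facets of a lifted tetrahedron by the two lower ones. Its four vertices contribute $2$ before the flip and $0$ after it. Any other lifted point $x$ is beyond at most two facets, because the five points are in convex position. Being below a lower facet means being beyond it, and being below an upper facet means not being beyond it. So the contribution of $x$ does not increase.

(b) \emph{Given non-crossing diagonals $\sigma$, at most one triangulation contains $\sigma$ and has all its other diagonals legal.} Suppose $T$ and $T'$ both do, and $pq\in T'\setminus T$. Let $t_0\ni p,\dots,t_s\ni q$ be the triangles of $T$ met by $pq$. The diagonals between them are legal. Thus the plane of $t_{i+1}$ is above that of $t_i$ on the side containing $q$, and by descending induction $q$ is above $t_i$ for $i<s$. Likewise $p$ is above $t_i$ for $i>0$. Hence every diagonal of $T$ crossing $pq$ passes below $pq$. Exchanging $T$ and $T'$ gives the opposite conclusion.

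(c) \emph{Flipping an illegal diagonal $ab$ of an admissible triangulation gives an admissible one.} Let $cd$ be the new diagonal, and suppose that $W\in\W$ avoids $c,d$ and has elements on both sides of $cd$. Its element on the side of $a$ is $a$ itself, or lies beyond $ac$ or $ad$. In the latter cases the admissibility of that diagonal forces $a\in W$. Similarly $b\in W$. Then $ab$ is low, a contradiction.

Order the admissible triangulations by increasing $\varphi$, and let $T'$ precede $T$. Some diagonal of $T\setminus T'$ is illegal in $T$. Otherwise, flipping illegal diagonals outside $T\cap T'$ would lead from $T'$ to $T$ by (a) and (b), giving $\varphi(T)<\varphi(T')$. By (a) and (c), flipping that diagonal of $T$ gives an earlier admissible triangulation. So our order is a shelling, and $\Delta(\W)$ is a wedge of spheres of dimension $|B|-4$. It is also a proper subcomplex of the complex of all non-crossing sets of diagonals, which is a sphere of that dimension. Hence the wedge is trivial.
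\end{proof}

The next lemma reduces the local problem at $Y$ to this situation.

\begin{lemma}
\label{lem:local}
Let $Y$ and $U$ be convex, and let $B$ be a set of vertices of $\conv(Y)$. Suppose that $U$ is separated from $Y$, from $Y-a$ for all $a\in B$, and from $Y-ab$ for all sides $ab$ of the polygon $B$. Then, for every diagonal $cd$ of $B$, the set $Y-cd$ is separated from $U$ if and only if $\{c,d\}$ is separated from $B\setminus U$.
\end{lemma}

\begin{proof}
A witness for the second pair is a witness for the first. Conversely, let $Y-cd$ conflict with $U$. Since $Y-c$ and $Y-d$ do not, we have $c,d\in U$, and $cd$ crosses a segment $uv$ with $u,v\in Y\setminus U$.

Let $P$ be the part of the polygon on the side of $cd$ containing $u$, and suppose that all its vertices are in $U$. Then $u\notin P$, since $U$ is convex. So $uv$ crosses a second side $ab$ of $P$, and $Y-ab$ conflicts with $U$, which is false. The same applies to $v$. Hence $B\setminus U$ has elements on both sides of $cd$.
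\end{proof}

For a separated family $\D$ of convex tiles, let $\CZ(A;\D)$ be the poset of convex tilings having every member of $\D$ as a face.

\begin{lemma}
\label{lem:reduction}
Choose a fine tiling of each member of $\D$, and let $D$ be the set of all their vertices. Then $D$ is a separated family of convex sets, and $\CZ(A;\D)\cong\CZ(A;D)$.
\end{lemma}

\begin{proof}
The family $D$ is separated by \Cref{lem:basic}(4). Replacing the non-fine members of $\D$ by their chosen tilings gives a map from left to right. By \Cref{lem:basic}(2) and (3), a tiling on the right contains all the chosen fine tiles. Merging them gives the inverse map.
\end{proof}

In view of \Cref{thm:GP}, the following statement is the purity theorem of \cite{CFSS} in a different language. We give a short proof that reduces it to the polygon.

\begin{theorem}
\label{thm:extension}
Every separated family of convex sets consists of vertices of one fine convex tiling. Hence $\CZ(A;\D)$ is never empty.
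\end{theorem}

\begin{proof}
Let $D$ be a maximal separated family of convex sets. It contains the vertices of $Z(A)$. The fine tiles with all their points in $D$ are pairwise separated, so they form a polyhedral complex $K$ containing the boundary of $Z(A)$. It suffices to show that $K$ covers $Z(A)$.

Suppose not, and let $\Omega$ be the closure of the uncovered part. Its boundary is a union of parallelograms of $K$, so the level is maximized on $\Omega$ at some $Y\in D$. All boundary parallelograms of $\Omega$ containing $Y$ have top $Y$. Thus, near $Y$, the set $\Omega$ is the negative of the cone over a planar region bounded by segments $ab$ with $[Y-ab,Y]\in K$. Such segments do not cross, and their ends are vertices of $\conv(Y)$.

Choose a minimal polygon $B$ in this region whose sides are such segments. The family $\W=\{B\setminus U:U\in D\}$ is separated. If $|B|\ge4$, there is a $\W$-admissible diagonal $cd$. Then $Y-cd\in D$ by \Cref{lem:local}, contradicting minimality. If $|B|=3$, then $Y\setminus B\in D$ by \Cref{lem:two}. So $[Y\setminus B,Y]$ is in $K$, although it overlaps $\Omega$.
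\end{proof}

\section{Lifting subdivisions in the plane}
\label{sec:lifting}

A triangle of a hypertriangulation of level $k$ is \emph{white} if the bottom of its tile has size $k-1$. Otherwise the top has size $k+1$, and the triangle is \emph{black}.

\begin{lemma}
\label{lem:descent}
Let $Q$ be a convex hypertriangulation of $A^{(k)}$ with $k\ge2$. The tiles of its black triangles, together with some tiles whose tops are vertices of $Q$, form a convex hypertriangulation of $A^{(k-1)}$. Every vertex of $Q$ is the top of a parallelogram of one of these tiles.
\end{lemma}

\begin{proof}
Let $V$ be an interior vertex of $Q$. Each edge at $V$ leads to a set $V-x+a$ and has direction $a-x$. Go once counterclockwise around $V$. Across a white triangle $[V-x,V+aa']$, the element $a$ changes to $a'$ and $x$ is a vertex of $\conv(V+aa')$. Across a black triangle $[V-xx',V+a]$, the element $x$ changes to $x'$ and both are vertices of $\conv(V+a)$. In the black case $a$ is to the left of $xx'$. So the counterclockwise arc of $\partial\conv(V)$ from $x$ to $x'$ lies in $\partial\conv(V+a)$.

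We interpolate continuously. In white triangles a point $p$ moves along the segment $aa'$ while a point $y$ stays at $x$. In black triangles $p$ stays at $a$ while $y$ moves along the arc from $x$ to $x'$. The vector $p-y$ makes one full turn.

Let $o$ be an interior point of $\conv(V)$; for $k=2$, first thicken this segment to a thin rhombus. The point $y$ is always on the boundary of $\conv(V\cup\{p\})$, so $p-y$ and $o-y$ are never opposite. Hence $o-y$ also makes one full turn, and $y$ goes exactly once around $\conv(V)$. The segments $xx'$ are therefore the sides of a convex polygon $P_V$, possibly a segment traversed twice. Each black tile is attached to the outside of the cone at $V$ spanned by $\{-v_x:x\in P_V\}$.

For a boundary vertex $V$ the same holds, provided that we also count the segments $xx'$ for which $[V-xx',V]$ is a facet of $Z(A)$. To see this, enclose $A$ in a triangle of three new points. Take strictly convex heights on $A$ and very large ones on the new points. The resulting tiling is convex and subdivides $Z(A)$, and its tiles outside $Z(A)$ extend $Q$. Now $V$ is interior, and the new black triangles at $V$ correspond to those facets.

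Triangulate each $P_V$ and add the convex tiles $[V\setminus t,V]$ for its triangles $t$. Consider the old and new tiles between levels $k-1$ and $k$. Every parallelogram in this slab that is not on the boundary of $Z(A)$ has equally many tiles on its two sides. So the tiles cover the slab with constant multiplicity, which is one near level $k$. At level $k-1$ we obtain triangles that match along labelled edges and cover the slice once. They form a hypertriangulation, by the pseudo-manifold criterion \cite[Section 4.5]{DRS}. The sides of $P_V$ give the last assertion.
\end{proof}

\begin{proof}[Proof of \Cref{thm:planar}(1)]
By \Cref{thm:extension} it suffices to show that the tiles of a convex subdivision $Q$ are separated. By \Cref{lem:fine} we may assume that $Q$ is fine. Repeated use of \Cref{lem:descent} gives a set $\mathcal T$ of fine convex tiles such that, for each $i\le k$, those covering level $i$ form a hypertriangulation $Q_i$, with $Q_k=Q$. We show that the points of these tiles are pairwise separated, which is enough by \Cref{lem:basic}(3).

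Otherwise, choose conflicting points $V,U$ with $|V|\ge|U|$ and $|V|+|U|$ minimal. Let $cd$ and $uv$ be crossing segments with ends in $V\setminus U$ and $U\setminus V$ respectively. Both $V$ and $U$ are tops of parallelograms of tiles in $\mathcal T$. By minimality, every such parallelogram with top $V$ has generators $c,d$, and every one with top $U$ has generators $u,v$. In particular $V$ is not the top of a three-dimensional tile, so $|V|\le k+1$. Put $X=V-cd$.

Suppose there is an $x\in X\setminus U$. Since $V$ is convex, neither $u$ nor $v$ lies in the triangle $cdx$. So $uv$ crosses $xc$ or $xd$, and $X+c$ or $X+d$ conflicts with $U$, contradicting minimality. Hence $X\subseteq U$, and comparing sizes gives $U=X+uv$. But then $[X,V]$ and $[X,U]$ are crossing edges of $Q_{|X|+1}$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:triangulations}]
Let $T$ be a triangulation of $A$. A tiling can be extended to a new point $u$ by attaching a prism in direction $v_u$ to each facet of the zonotope that faces that direction. If $u$ is in the convex hull of the old points, no such facet contains the origin, so level one does not change. We may thus assume that all points are distinct and are vertices of $T$.

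Choose coordinates in which the points have distinct abscissas, and let $A'$ be the image of $A$ under $(x,y)\mapsto(x,y+\varepsilon x^2)$ for a small $\varepsilon>0$. Then $A'$ is in general position and non-collinear triples keep their orientation. Of three collinear points, the middle one now lies below the segment joining the other two. The tiles $[\emptyset,t]$, for $t\in T$, are convex and separated in $A'$.

For each maximal collinear set $L$ with $|L|\ge3$, let $H_L$ be the set of points above its line and put $\Gamma_L=[H_L,H_L\cup L]$. These tiles all belong to the convex tiling of $Z(A')$ given by the heights $x^2$.

They are also separated from the tiles $[\emptyset,t]$. Otherwise, by \Cref{lem:two}, an edge $uv$ of $T$ with $u,v\notin H_L$ crosses in $A'$ a segment $cd$ with ends in $H_L\cup L$. In $A$ these segments must meet on the line of $L$. There are three cases.
\begin{itemize}
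\item All four points are in $L$. Then $u,v$ are consecutive in $L$, and there is no crossing in $A'$.
\item One end of $uv$ is below the line. Then the other end lies between $c,d\in L$, and both ends are below $cd$ in $A'$.
\item Both $u,v$ are in $L$ and one end of $cd$ is not. Then the other end lies inside the edge $uv$, which is impossible.
\end{itemize}

By \Cref{thm:extension} there is a fine convex tiling $S$ of $Z(A')$ that contains the tiles of $T$ and subdivides every $\Gamma_L$. It has $\sum_{i\le3}\binom ni$ vertices. Call a vertex $V$ \emph{bad} if it is not convex in $A$. Then $a,c\in V$ and $b\notin V$ for some $b$ between $a$ and $c$ in a set $L$. If $V$ contained a point $x$ below the line, then $b$ would be inside $acx$ in $A'$. If $V$ omitted a point $x\in H_L$, the crossing of $ac$ and $bx$ would be a witness for $V$ and $\Gamma_L$. So $V=H_L\cup J$, where $J\subseteq L$ is not an interval.

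The tiling of $\Gamma_L$ has $\sum_{i\le3}\binom{|L|}i$ vertices, and they include the $\sum_{i\le2}\binom{|L|}i$ sets for which $J$ is an interval. Hence the number of bad vertices is at most the number of collinear triples. The other vertices are pairwise separated in $A$: a witness with four elements would persist in $A'$, and one with three would contradict convexity. By \Cref{thm:GP} they are the vertices of a fine tiling of $Z(A)$. They include all points of the tiles $[\emptyset,t]$, so by \Cref{lem:basic} this tiling lifts $T$.
\end{proof}

\section{Baues posets for planar point sets}
\label{sec:baues}

We first prove contractibility for tilings, and then pass to a single level.

\begin{theorem}
\label{thm:tilings}
For every separated family $\D$ of convex tiles, the poset $\CZ(A;\D)$ is contractible.
\end{theorem}

\begin{proof}
By \Cref{lem:reduction} we may assume that $\D$ is a family $D$ of sets. Call a convex set \emph{allowed} if it is separated from all members of $D$. An allowed set is \emph{forced} if it is separated from all allowed sets, and \emph{free} otherwise. For $S\in\CZ(A;D)$, all points of tiles of $S$ are allowed. So, by \Cref{lem:basic}, every forced set is a vertex of $S$, and every fine tile with only forced points is a face of $S$.

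We use induction on the number of allowed sets, over all configurations at once. Adding a free set to $D$ decreases this number. If no set is free, then $\CZ(A;D)$ consists of a single fine tiling. Otherwise, let $V$ be a free set of maximum size $j$. By \Cref{thm:extension}, $V$ is a vertex of a fine tiling $S_0\in\CZ(A;D)$.

\smallskip
\emph{Step 1: the high tiles are fixed.} Consider a fine tiling in $\CZ(A;D)$ and a maximal tile of it whose top has size greater than $j+2$. All its points other than the bottom are forced, by the choice of $j$. The bottom is forced too, by \Cref{lem:two}. So this tile belongs to every tiling in $\CZ(A;D)$.

A non-fine tile with such a top cannot occur in any of these tilings, since refining it would produce a fine tile with the same top. Thus all tilings in $\CZ(A;D)$ have the same tiles with tops of size greater than $j+2$, and the points of those tiles are forced.

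\smallskip
\emph{Step 2: a polygon that every tiling subdivides.} The vertex $V$ is interior, so $S_0$ has an interior edge from $V$ to some $V+a$. If all parallelograms around this edge had their second generator in $V$, then $a$ would lie in $\conv(V)$. Hence $S_0$ has a face $[V,Y]$ with $Y=V+ab$.

Call a segment $cd$ between vertices of $\conv(Y)$ allowed, forced or free according to the status of $Y-cd$. Consider the triangles $t$ with $[Y\setminus t,Y]\in S_0$. A side of just one of them corresponds to a parallelogram that lies on the boundary of $Z(A)$ or in a higher tile, so it is forced. The segment $ab$ is free, so it is a side of two triangles. Let $B$ be the union of the triangles that can be reached from $ab$ without crossing a forced segment. It is a convex polygon with at least four vertices, its sides are forced, and none of its diagonals is. The sets $Y$ and $Y-c$, for vertices $c$ of $B$, are forced as well.

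Let $S\in\CZ(A;D)$. By Step 1, near $Y$ the negative of the cone over $B$ is covered by tiles of $S$ with top $Y$. Their generator sets are convex polygons that do not cross the sides of $B$. So they give a subdivision $\rho(S)$ of $B$. If $cd$ is a diagonal of $\rho(S)$, then $Y-cd$ is a vertex of $S$.

\smallskip
\emph{Step 3: the case where some diagonal of $B$ is not allowed.} Then $\rho(S)$ is never trivial. So $\CZ(A;D)$ is covered by the lower sets $\CZ(A;D\cup\{Y-cd\})$, where $cd$ runs over the allowed diagonals. An intersection of these is empty if two of the diagonals cross. Otherwise it is contractible by induction, since the diagonals are free. By \Cref{lem:local}, the nerve of the cover is $\Delta(\W)$ for $\W=\{B\setminus U:U\in D\}$. It is contractible by \Cref{prop:polygon}.

\smallskip
\emph{Step 4: the case where all diagonals of $B$ are allowed.} By \Cref{lem:two}, the tile $[Y\setminus B,Y]$ is separated from all members of $D$. We apply \Cref{lem:babson} to the map $\rho$, with target the poset of all subdivisions of $B$. The target has a maximum, so this will finish the proof.

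For a subdivision $q$, let $\D_q$ consist of the tiles $[Y\setminus B',Y]$ for the cells $B'$ of $q$. The fibre over $q$ is $\CZ(A;D\cup\D_q)$. The family of sets that replaces $D\cup\D_q$ in \Cref{lem:reduction} contains $Y-cd$ for some diagonal $cd$. So the fibre is contractible by induction.

Now let $\rho(S')\ge q$. The refinements of $S'$ in the fibre form a product with one factor for each maximal tile $\Gamma$ of $S'$. That factor consists of the tilings of $\Gamma$ containing the members of $\D_q$ that lie in $\Gamma$. If $\Gamma$ properly contains no member of $\D_q$, the factor has a maximum. Otherwise it is an instance of the theorem for the polygon of generators of $\Gamma$. The allowed sets of that instance correspond to some, but not all, of the points of $\Gamma$, and all points of $\Gamma$ are allowed for $D$. So the factor is contractible by induction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:planar}(2)]
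Let $\D$ be the prescribed set of cells, possibly empty. It is separated by part (1). Slicing at level $k$ maps $\CZ(A;\D)$ to the poset in the statement, and we check the hypotheses of \Cref{lem:babson}.

The fibre over $Q$ is $\CZ(A;Q)$. By part (1) the tiles of $Q$ are separated, so the fibre is contractible by \Cref{thm:tilings}. Suppose now that the slice of $S'$ is coarser than or equal to $Q$. The refinements of $S'$ in the fibre form the product, over the maximal tiles $\Gamma$ of $S'$, of the posets of tilings of $\Gamma$ that contain the tiles of $Q$ lying in $\Gamma$. Each factor is contractible by \Cref{thm:tilings}. Thus slicing is a homotopy equivalence, and its domain is contractible.
\end{proof}

A \emph{flip} exchanges the two fine refinements of a cell with four generators.

\begin{corollary}
Any two convex hypertriangulations of $A^{(k)}$ are joined by a sequence of flips through convex hypertriangulations.
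\end{corollary}

\begin{proof}
The poset of convex subdivisions is connected. The generators of a convex cell form a convex polygon, so the fine refinements of each convex subdivision are connected by flips \cite{Pos,Gal}.
\end{proof}

\begin{remark}
\label{rem:sphere}
Let $A$ be a convex $n$-gon. Every proper tiling has a vertex $A-cd$ for some diagonal $cd$. By \Cref{thm:tilings} and the nerve theorem, the proper tilings have the homotopy type of the complex of non-crossing diagonals, which is an $(n-4)$-sphere. The proof of \Cref{thm:planar}(2) applies unchanged to proper tilings and proper subdivisions. This recovers the homotopy type found in \cite[Theorem 1.1]{OS}.
\end{remark}

\section{Separation in even dimension}
\label{sec:even}

We now prove \Cref{thm:even}. The idea is to collapse the cyclic polytope to $d+2$ points, so that a subdivision becomes a hypersurface in a grid. Merging consecutive vertices of a cyclic polytope goes back to Rambau and Santos \cite{RS}.

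The circuits of $\cyclic nd$ are the alternating sequences of $d+2$ elements. Since $d$ is even, they are invariant under cyclic shifts of $[n]$. By Lemmas~\ref{lem:fine} and~\ref{lem:basic}(4), it suffices to treat two maximal cells $\tau_i=[X_i,Y_i]$ of a hypertriangulation $Q$. We regard the cells of $Q$ as faces of $\Delta_n^{(k)}\subset\R^n$, and write $x(I)=\sum_{i\in I}x_i$.

\begin{lemma}
\label{lem:arcs}
Suppose that $\tau_1$ and $\tau_2$ conflict. Then there are points $x,x'$, one in each cell, a partition of the cyclically ordered set $[n]$ into consecutive arcs $I_1,\dots,I_{d+2}$, and alternating signs $\varepsilon_1,\dots,\varepsilon_{d+2}$ with the following property. For each $j$, either
\[
\varepsilon_j\bigl(x(I_j)-x'(I_j)\bigr)>0,
\]
or $x(I_j)$ and $x'(I_j)$ lie strictly between the same two consecutive integers.
\end{lemma}

\begin{proof}
Let $(C^+,C^-)$ be a witness, let $B_i=Y_i\setminus X_i$ and put $B=B_1\cap B_2$. Let $x,x'$ be the barycentres of the two cells and put $\delta=x-x'$. Outside $B$, the vector $\delta$ is positive on $Y_1\setminus X_2$ and negative on $Y_2\setminus X_1$. At the remaining elements outside $B$, the points $x$ and $x'$ have the same integer coordinate. On $B$ the vector $\delta$ is constant, and by symmetry we may assume $\delta\le0$ there.

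Suppose first that $\delta=0$ on $B$, or that $B$ is empty. Since $|B_1|=d+1>|C^\pm|$, we can move $x$ slightly within its cell so that $\delta$ is positive on $C^+$ and negative on $C^-$. Give each element with $\delta_i\ne0$ the sign of $\delta_i$.

Suppose instead that $\delta<0$ on $B$. Use the same signs, except that the elements of $C^+\cap B$ receive the sign $+$. Whenever one of these exceptional elements has a neighbour with sign $+$ among the signed elements, change its sign back to $-$. This never decreases the number of cyclic runs of equal signs.

In both cases there are at least $d+2$ runs. Extend them to a partition into arcs by distributing the unsigned elements. Call an arc \emph{loose} if its only signed element is an exceptional one. A loose arc satisfies the second alternative of the lemma, and $\delta$ has negative sum on it. On every other arc, the sum of $\delta$ has the sign of the arc.

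While there are more than $d+2$ arcs, merge one arc with its two neighbours. Choose a loose arc if there is one, and otherwise an arc on which the sum of $\delta$ has least absolute value. In either case the sum of $\delta$ on the merged arc has the sign of the two neighbours. The number of arcs is even and drops by two, so we end with exactly $d+2$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:even}]
Suppose that $\tau_1,\tau_2$ conflict, and take the data of \Cref{lem:arcs}. After a cyclic shift, the arcs are intervals $I_1<\dots<I_{d+2}$. Let $q\colon\R^n\to\R^{d+2}$ be given by $q(z)_j=z(I_j)$, and put
\[
P=q\bigl(\Delta_n^{(k)}\bigr)=\Bigl\{u\in\prod_j\bigl[0,|I_j|\bigr]:\sum_ju_j=k\Bigr\}.
\]
Let $\pi_0$ be the projection that sends $e_i$ to $(j,j^2,\dots,j^d)$ for $i\in I_j$. It factors through $q$. The fibres of the induced map on $P$ are parallel to the affine dependence $\kappa$ of these $d+2$ points. We normalize $\kappa$ so that $\kappa_j$ has sign $\varepsilon_j$.

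Let $\Sigma\subset\Delta_n^{(k)}$ be the union of the cells of $Q$, and put $G=q(\Sigma)$. Every point of $\Sigma$ has at most $d+1$ non-integer coordinates. So every point of $G$ has an integer coordinate.

\smallskip
\emph{Step 1: every line in direction $\kappa$ that meets $P$ meets $G$ exactly once.} Being a hypertriangulation depends only on the oriented matroid \cite[Remark 2.6]{OS}. So for any $n$ increasing points on the moment curve, the corresponding projection $\pi$ maps $\Sigma$ homeomorphically onto the convex set $\pi(\Delta_n^{(k)})$. Such projections converge to $\pi_0$, and therefore $\pi_0(\Sigma)=\pi_0(\Delta_n^{(k)})$.

Moreover, the fibres of $\pi_0|_\Sigma$ are connected. Indeed, any neighbourhood in $\Sigma$ of the fibre over $y$ contains $\Sigma\cap\pi^{-1}(N)$, where $N$ is a small ball around $y$ and $\pi$ is close to $\pi_0$. This set is connected and contains the fibre. Hence $G$ meets each of our lines in a non-empty connected set. Only finitely many points of such a line in $P$ have an integer coordinate, so this set is a single point.

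As $G$ is compact, it is the graph of a continuous function. Every point of $P\setminus G$ is \emph{above} or \emph{below} $G$ in direction $\kappa$, and both conditions are open.

\smallskip
\emph{Step 2: the cubes above $G$ form an upper set.} Consider the open unit cubes $m+(0,1)^{d+2}$ in the box, for integer vectors $m$. Call $m$ \emph{active} if its cube meets $P$, that is, if
\[
k-d-1\le\sum_jm_j\le k-1 .
\]
The part of an active cube in $P$ is convex and avoids $G$. So it is entirely above or entirely below $G$.

If $m$ and $m+\varepsilon_je_j$ are both active, the relative interior of their common facet meets $P$. A line in direction $\kappa$ through such a point passes from the first cube to the second. Hence if $m$ is above $G$, so is $m+\varepsilon_je_j$.

More generally, let $m'$ and $m$ be active with $\varepsilon_j(m_j-m'_j)\ge0$ for all $j$. We can go from $m'$ to $m$ by steps $\varepsilon_je_j$ through active cubes. While steps of both signs remain, one of them keeps the coordinate sum in the displayed range. After that, the sum moves monotonically to its final value. So if $m'$ is above $G$, then so is $m$.

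\smallskip
\emph{Step 3: the contradiction.} The points $u=q(x)$ and $u'=q(x')$ lie in $G$. For small $\eta>0$, \Cref{lem:arcs} shows that $u-\eta\kappa$ and $u'+\eta\kappa$ lie in $P$, in open cubes $m$ and $m'$ with $\varepsilon_j(m_j-m'_j)\ge0$ for all $j$. The first point is below $G$ and the second is above $G$. This contradicts Step 2.
\end{proof}

\end{document}
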